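# A pigeonhole proof that products of simplices have simplicial type cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castillo, Doolittle, Goeckner, Ross and Ying proved that every polytope combinatorially isomorphic to a product of simplices has a simplicial type cone. We give a three-paragraph proof. Each factor determines a proper face of the type cone, and by the pigeonhole principle these faces cover its boundary. The same argument gives explicit coordinates on the cone and a short proof of Batyrev's criterion for simple polytopes.

## 1. Introduction

A polytope $Q$ is a *weak Minkowski summand* of a polytope $P$ if $Q+R=\lambda P$ for some polytope $R$ and some $\lambda>0$. The weak summands of $P$, taken up to translation, form a cone under Minkowski addition and dilation. This is the (closed) *type cone* $\mathbb{TC}(P)$. It is the cone over a polytope $\mathbb{TP}(P)$, the *type polytope*.

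**Theorem** (Castillo, Doolittle, Goeckner, Ross and Ying [3]). *Let $P$ be combinatorially isomorphic to a product of $r\ge 1$ simplices of positive dimension. Then $\mathbb{TC}(P)$ is a simplicial cone of dimension $r$. Equivalently, $\mathbb{TP}(P)$ is a simplex of dimension $r-1$. In particular, the type cone of every combinatorial $d$-cube is simplicial of dimension $d$.*

### Previous proofs

I know of two routes to this theorem. Both start from the classical description of weak summands by their support functions, due to Shephard, Meyer and McMullen [6, 7, 8].

*Gale diagrams.* The proof in [3, §5] uses McMullen's formula to write $\mathbb{TP}(P)$ as an intersection of convex hulls in a Gale transform of the polar of $P$. It then proves three propositions: the Gale transform is a "rainbow configuration", every facet of the intersection spans a "happy hyperplane", and there are at most $r$ happy hyperplanes. The last of these uses a lemma on polyhedral subdivisions.

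*Batyrev's criterion.* This criterion says that the nef cone of a projective toric variety is cut out by one inequality for each primitive collection. See [2], [5, Theorem 1.4] and [4, Theorem 6.4.9], and see [1, §2.4] for a statement in terms of polytopes. A product of $r$ simplices has exactly $r$ primitive collections, so the theorem follows by counting facets. I regard this deduction as known; compare the related results in [10].

This second route is the shortest I know, but the criterion contains the whole difficulty. The proofs in [5] pass to the dual (Mori) cone and use the fact that it is generated by wall relations. They then show that every extremal wall relation is a primitive relation, either by a perturbation argument following Kresch or by Reid's analysis of extremal rays.

### What is new

The contribution is the proof in Section 3. The colouring of the facets and the final count are as in [3]. Everything between them is replaced by two observations about when several facet normals have a common maximizer on a summand. To my knowledge this argument is new. It uses no Gale transform, polar polytope, subdivision, dual cone or wall relation, and it needs no rationality assumption. It also does not use Batyrev's criterion, which we recover from it in Section 4.

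Section 2 recalls the classical starting point shared by all three proofs. We prove it too, so that only textbook facts about polytopes and cones are assumed.

## 2. Classical coordinates on the type cone

We regard $u\in\mathbb R^d$ as the linear functional $\langle u,\cdot\rangle$. A polytope $Q$ is determined by its support function $h_Q(u)=\max_{x\in Q}\langle u,x\rangle$, and $h_{Q+Q'}=h_Q+h_{Q'}$. Hence, for $q\in Q$ and $q'\in Q'$,

$$
q+q'\text{ maximizes }u\text{ on }Q+Q'
\iff
q\text{ maximizes }u\text{ on }Q\text{ and }q'\text{ maximizes }u\text{ on }Q'. \tag{1}
$$

Let $P$ be a simple $d$-polytope with $m$ facets. Every weak summand has a translate in the affine hull of $P$, so we may work in $\mathbb R^d$. Write $P=\{x:Ux\le p\}$, where the rows $u_1,\dots,u_m$ of $U$ are the outer facet normals. For a polytope $Q$, put
$$h(Q)=(h_Q(u_1),\dots,h_Q(u_m)).$$

For a vertex $v$ of $P$, let $I_v$ index the $d$ facets through $v$. The vectors $u_i$ with $i\in I_v$ form a basis of $\mathbb R^d$ and generate the normal cone $N_v$. The cones $N_v$ cover $\mathbb R^d$.

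For $b\in\mathbb R^m$, let $v(b)$ be the unique point with $\langle u_i,v(b)\rangle=b_i$ for all $i\in I_v$. It depends linearly on $b$, and $v(p)=v$. Let $D\subseteq\mathbb R^m$ be the cone defined by

$$
\langle u_i,v(b)\rangle\le b_i\qquad\text{for all vertices }v\text{ and all }i\notin I_v. \tag{2}
$$

The point $p$ satisfies all these inequalities strictly, so it is interior to $D$.

**Lemma** (classical [6, 7, 8]). *The map $Q\mapsto h(Q)$ is a bijection from the weak summands of $P$ onto $D$, and $v(h(Q))\in Q$ for every weak summand $Q$ and every vertex $v$ of $P$. This map identifies $\mathbb{TC}(P)$ with $D/U\mathbb R^d$, a pointed polyhedral cone of dimension $m-d$.*

*Proof.* For $b\in D$, let $Q_b$ be the convex hull of the points $v(b)$. By (2), the point $v(b)$ maximizes on $Q_b$ each $u_i$ with $i\in I_v$, and hence each $u\in N_v$. Thus

$$
h_{Q_b}(u)=\langle u,v(b)\rangle\qquad\text{for }u\in N_v. \tag{3}
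$$

It follows that $h(Q_b)=b$, and that $Q_b+Q_c=Q_{b+c}$ for $b,c\in D$. For large $\lambda$ we have $\lambda p-b\in D$, so $Q_b+Q_{\lambda p-b}=\lambda P$. Hence $Q_b$ is a weak summand.

Conversely, let $Q+R=\lambda P$ and $b=h(Q)$. Given a vertex $v$, write $\lambda v=q+q'$ with $q\in Q$ and $q'\in R$. By (1), $q$ maximizes every $u\in N_v$ on $Q$. In particular $v(b)=q\in Q$, which gives (2). So $b\in D$, and by (3) the support functions of $Q$ and $Q_b$ agree on every $N_v$. Hence $Q=Q_b$.

The bijection respects sums and dilations, and translating $Q$ by $t$ adds $Ut$ to $h(Q)$. Since $D$ has an interior point and $U$ has rank $d$, the quotient has dimension $m-d$. Finally, if $b,-b\in D$, then $Q_b+Q_{-b}=\{0\}$, so $Q_b$ is a point. Hence the quotient is pointed. $\square$

In [3] the type cone is written in edge-length coordinates (1-Minkowski weights). These are the numbers $\omega_{vw}$ defined by $v(b)-w(b)=\omega_{vw}(v-w)$ for the edges $vw$ of $P$. The two descriptions are linearly isomorphic [9, Theorem 15.5], so the choice does not affect the theorem.

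## 3. Proof of the theorem

A facet of a product of simplices is obtained by replacing one factor by one of its facets. Give it colour $j$ if the $j$-th factor was replaced, and transfer this colouring to $P$. An $n$-simplex with $n\geq1$ has $n+1$ facets, and they have no common point. Therefore:

> $P$ is a simple $d$-polytope with $d+r$ facets in $r$ colours, and no point of $P$ lies on all the facets of one colour.

By the Lemma, $C=\mathbb{TC}(P)$ is a pointed polyhedral cone of dimension $r$. Recall that a face of $C$ is a convex subcone $F$ such that $x,y\in C$ and $x+y\in F$ imply $x,y\in F$.

Call a weak summand $Q$ ***$j$-pinched*** if a single point of $Q$ maximizes on $Q$ all the normals $u_i$ of colour $j$.

**Step 1. The $j$-pinched summands form a proper face $C_j$ of $C$.** Points are $j$-pinched, and the property is preserved by translations and dilations. By (1), $Q+Q'$ is $j$-pinched if and only if both $Q$ and $Q'$ are. So $C_j$ is a face. It is proper because $P$ is not $j$-pinched.

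**Step 2. The faces $C_1,\dots,C_r$ cover the boundary of $C$.** Let $Q$ lie on the boundary and put $b=h(Q)$. Then some inequality in (2) is tight, say at the vertex $v$. So the point $v(b)\in Q$ maximizes at least $d+1$ of the $d+r$ normals. At most $r-1$ normals remain, so some colour $j$ does not occur among the remaining ones. Then $Q$ is $j$-pinched.

**Step 3. Counting facets.** A relative interior point of a facet of $C$ lies in no other proper face. By Steps 1 and 2, every facet of $C$ is therefore one of $C_1,\dots,C_r$. Since $C$ is pointed, the linear functionals defining its facets span the $r$-dimensional dual space. There are at most $r$ of them, so they form a basis. In these coordinates $C=\mathbb R_{\ge0}^r$. $\blacksquare$

## 4. Two by-products

This section is not needed for the theorem.

Let $P$ be any simple polytope. For a set $S\subseteq\{1,\dots,m\}$ of facets and a weak summand $Q$, put

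$$
\delta_S(Q)=\sum_{i\in S}h_Q(u_i)-h_Q\Big(\sum_{i\in S}u_i\Big)
=\min_{x\in Q}\sum_{i\in S}\big(h_Q(u_i)-\langle u_i,x\rangle\big).
$$

By (3), the first expression is a linear function of $h(Q)$. It is invariant under translation, so it defines a linear functional on $\mathbb R^m/U\mathbb R^d$. The second expression shows that $\delta_S(Q)\ge0$. Equality holds exactly when one point of $Q$ maximizes all $u_i$ with $i\in S$, and we then call $Q$ *$S$-pinched*.

**Corollary 1.** *In the setting of the theorem, let $S_1,\dots,S_r$ be the colour classes. Then $(\delta_{S_1},\dots,\delta_{S_r})$ is a linear isomorphism from $\mathbb{TC}(P)$ onto $\mathbb R^r_{\ge0}$.*

*Proof.* By Step 3, the cone $C$ has exactly $r$ facets, so they are $C_1,\dots,C_r$. The functional $\delta_{S_j}$ is nonnegative on $C$, and its zero set in $C$ is $C_j$. So these functionals are the coordinates of Step 3, up to positive scalars. $\square$

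**Example.** Let $P$ be the quadrilateral $x\ge0$, $y\ge0$, $2x+y\le3$, $x+2y\le3$. Opposite sides have the same colour. Up to translation, each weak summand has support numbers $0,0,s,t$, and so has the form
$$\{x\ge0,\ y\ge0,\ 2x+y\le s,\ x+2y\le t\}.$$
The two coordinates are $(2s-t)/3$ and $(2t-s)/3$. The rays $t=2s$ and $s=2t$ consist of triangles, in which two opposite sides of $P$ have come to meet.

A *primitive collection* of a simple polytope is an inclusion-minimal set of facets with empty intersection.

**Corollary 2** (Batyrev's criterion [2, 5], for simple polytopes). *The type cone of any simple polytope $P$ is defined in $\mathbb R^m/U\mathbb R^d$ by the inequalities $\delta_S\ge0$, where $S$ ranges over the primitive collections of $P$.*

*Proof.* These inequalities are valid on the type cone. As in Step 1, for each primitive collection $S$ the $S$-pinched summands form a proper face. As in Step 2, every boundary summand is $T$-pinched for some set $T$ of $d+1$ facets. Since $P$ is simple, these facets have empty intersection. So $T$ contains a primitive collection $S$, and the summand is $S$-pinched. As in Step 3, every facet of the type cone is then the face of $S$-pinched summands for some primitive collection $S$. That facet is defined by $\delta_S\ge0$. $\square$
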